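# Spatial decomposition and the price of locality for joint economic dispatch and frequency regulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power system operation is divided in time, into economic dispatch and frequency regulation, and in space, into control areas that hold their tie-line flows at scheduled values. Cai, Mallada and Wierman showed when the first division is lossless, but their fast timescale problem still couples the whole network. In this paper, we determine the cost of the second division. Suppose that economic dispatch schedules the expected phase angles at $k$ boundary buses of an $N$-bus network and that each area then regulates alone. With independent fluctuations and capped prices, the loss per bus is $O(\sqrt{k/N})$, whatever the topology, susceptances and line limits. With smooth costs and Gaussian demand, it is $O(k/N)$. Up to a logarithmic factor, the first bound extends to ramping, storage and unit commitment. We then prove matching lower bounds for all controllers with communication radius $r$. With capped prices, the best worst-case loss per bus is $\Theta(1/\sqrt r)$ on planar networks and $\Theta(\min\{1,\sqrt{(\log N)/r}\})$ on bounded-degree networks. Control areas attain both rates.

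## I. Introduction

A system operator must balance uncertain demand at low cost while keeping every line within its limit. The optimal response to a disturbance at one bus can depend on conditions at every other bus, and there is little time to collect that information. In practice, the problem is made manageable by dividing it in two ways [2].

*Temporal decomposition* assigns slow resources to economic dispatch and fast resources to frequency regulation. Cai, Mallada and Wierman [1] proved that this loses nothing if the dispatch objective is corrected by an expected price difference. The remaining fast problem is an optimal power flow over the entire network. They solve it with a distributed controller based on [3], whose convergence is asymptotic. Thus, optimality requires information to cross the network within each regulation period.

*Spatial decomposition* divides the network into control areas. Flows on the tie lines between areas are scheduled in advance, and each area absorbs its own fluctuations. There are algorithms for choosing the schedule under stochastic [4] and robust [5] criteria, and the formulation in [5] schedules boundary phase angles, as we do. These works find the best schedule. They do not bound the loss from having a schedule at all.

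### A. Contributions of this paper

Our goal is to find out how much is lost when the fast timescale uses only local information, and which architecture loses least.

Existing guarantees for local control mostly rest on a decay property. Exponential decay of sensitivity holds for graph-structured programs under uniform second-order and constraint qualification conditions [6]. Related properties give near-optimal local policies for linear-quadratic systems [7], [8], networked Markov decision processes [9], and random decision networks [10]. Jackson and Lacker [11] bound the cost of distributed stochastic control through the cross derivatives of a smooth convex objective. Line limits are hard constraints, and they can destroy both decay and weak coupling. Another approach cuts the graph and pays a bounded amount for each cut edge [12]. This does not directly apply either, since the angles on the two sides of a cut must be compatible.

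Our first result requires no decay property. We show that scheduling the *expected optimal boundary angles* is nearly optimal on every DC network (Theorem 1). The bound depends only on the size of the fluctuations, the regularity of the regulation costs, and the number of boundary buses.

In the case of resources with memory (Section IV), we compare control areas with the best centralized nonanticipative policy. The same bound holds up to a logarithmic factor, with arbitrary nonconvex constraints on each generator (Theorem 2).

In the case of general distributed controllers (Section V), we prove matching lower bounds (Theorem 3). Hence, in the worst case, no controller with the same communication radius improves on control areas by more than a constant factor. On planar networks with capped prices, this remains true when the controller also has a broadcast channel. In Section VI, we show that scheduling the angles of the mean demand forecast can fail even when the areas are large.

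## II. System Model

We consider a connected simple graph with $N$ buses, over periods $t=1,\dots,K$. The distance between two buses is the number of lines on a shortest path between them. The diameter of a set of buses is measured in the whole network.

### A. Stochastic demand

Uncertainty is generated by independent *innovations* $w=(w_1,w_2,\dots)$. There are finitely many of them, each takes finitely many values, and they are listed in the order in which they are revealed. The demand $d_{n,t}(w)$ at bus $n$ depends only on innovations revealed by period $t$. Every finite scenario tree has such a representation, with one innovation for each branching. We call a bus *uncertain* if its demand is random.

For a set $S$ of bus-period pairs, let $\rho_j(S)$ be the largest value of
$$\sum_{(n,t)\in S}|d_{n,t}(w)-d_{n,t}(w')|$$
over outcomes $w,w'$ that differ only in coordinate $j$. The *volatility* of $S$ is
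$$v(S):=\tfrac12\Big(\sum_j\rho_j(S)^2\Big)^{1/2}.$$

We use the following single-period example throughout. Demand is of *type $(\sigma,\xi)$* if each demand lies in an interval of length $2\sigma$, and the buses form independent groups of at most $\xi$ buses. Dependence within a group is arbitrary. With one innovation for each group, any set of $m$ buses has volatility at most $\sigma\sqrt{\xi m}$.

### B. Generation

Each bus has a dispatch generator and a regulation generator. The dispatch generator follows a trajectory $x_n\in X_n\subseteq\mathbb R^K$ at cost $c_n^b(x_n)$. In [1], $X_n$ consists of constant trajectories, chosen before any uncertainty is revealed. Here, $X_n$ and $c_n^b$ are arbitrary, so they can describe ramp limits, storage, start-up costs and minimum up times.

The regulation generator produces $q_{n,t}$ at cost $c_n^p(q_{n,t})\in\mathbb R\cup\{\infty\}$. We say that bus $n$:

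- has *price cap $G$* if $c_n^p$ is finite and $G$-Lipschitz;
- is *$\beta$-smooth* if $c_n^p$ is finite and has a $\beta$-Lipschitz derivative.

A price cap models a generator of limited capacity that is backed by load shedding and spillage at price $G$. Some assumption of this kind is needed, since an area may otherwise be unable to balance itself.

### C. Network constraints

Line $l$ joins buses $i(l)$ and $j(l)$. It has susceptance $B_l>0$ and capacity $f_l\in[0,\infty)$. Let $\mathbf L$ be the Laplacian with weights $B_l$, and let $\theta_t$ be the vector of phase angles. The DC power flow constraints are
$$x_{n,t}+q_{n,t}-d_{n,t}=(\mathbf L\theta_t)_n,\qquad B_l\,|\theta_{i(l),t}-\theta_{j(l),t}|\le f_l. \tag{1}$$

### D. System operator's objective

A *policy* $\pi$ chooses $(x,q,\theta)$ in each period from the innovations revealed so far. It must satisfy (1) and $x_n\in X_n$ in every outcome. The operator's problem is
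$$SYSTEM:\qquad \inf_\pi\ J(\pi):=\mathbb E\sum_n\Big(c_n^b(x_n)+\sum_t c_n^p(q_{n,t})\Big).$$
We assume that its value is finite.

## III. Architectural Decomposition

Partition the buses into areas. A *tie line* joins two different areas. For an area $a$, let $\partial a$ contain both endpoints of every tie line that touches $a$. Write
$$N_a:=|a|,\qquad k_a:=|\partial a|,\qquad k:=\sum_a k_a.$$
Then $k$ is at most four times the number of tie lines. Let $v_{a,t}$ be the volatility of area $a$ in period $t$, and let $v_a$ be its volatility over all periods.

A *schedule* $\bar\theta$ fixes the angles at the endpoints of all tie lines. Given a schedule and the dispatch outputs, area $a$ faces the following problem in each period:
$$\begin{aligned}FR_a:\quad \min_{\theta\in\mathbb R^{a\cup\partial a}}\ &\sum_{n\in a}c_n^p\big(d_n-x_n+(\mathbf L\theta)_n\big)\\ \text{s.t. }\ &\theta=\bar\theta\ \text{on }\partial a,\quad\text{and the limits of all lines touching }a.\end{aligned}$$
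This problem involves no demand outside $a$. Solutions for different areas agree on the tie lines, so together they satisfy (1).

**Definition 1.** An *area policy* is a policy in which the angles at the endpoints of tie lines are deterministic, and the generation in each area depends only on innovations that affect that area's demands.

**Theorem 1 (Decomposition).** *Let the regulation costs be convex and lower semicontinuous. Let $\pi$ be a policy of finite cost whose dispatch outputs are deterministic, with angles measured from a fixed reference bus. Keep these outputs, schedule $\bar\theta_t:=\mathbb E\,\theta_t$, and let each area solve $FR_a$. In both cases below, this defines an area policy $\bar\pi$.*

*(a) If every uncertain bus has price cap $G$, then*
$$J(\bar\pi)\le J(\pi)+\frac94\,G\sum_t\sum_a v_{a,t}\sqrt{k_a}.$$

*(b) Suppose instead that the demand in each period is Gaussian with covariance at most $\sigma^2\mathbf I$, and that every uncertain bus is $\beta$-smooth. Then*
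$$J(\bar\pi)\le J(\pi)+\tfrac12\,\beta\sigma^2Kk.$$

All proofs are given in the Appendix. Part (a) follows from a version of Jensen's inequality in which a decision is correlated with the noise (Lemma 1). Its proof uses the volume contraction argument familiar from universal portfolios [13]. Part (b) uses the bisection method of Lovász and Simonovits [14], in the higher-dimensional form of Gromov [15].

For one period of demand of type $(\sigma,\xi)$, part (a) and the Cauchy–Schwarz inequality give
$$\frac{J(\bar\pi)-J(\pi)}{N}\le\frac94\,G\sigma\sqrt{\frac{\xi k}{N}}. \tag{2}$$
No susceptance or line capacity appears, and all line limits hold in every outcome.

Theorem 1 complements the result of [1]. There, expected prices suffice to choose the dispatch generation. Here, expected angles suffice to coordinate the areas. The theorem does not assume independence between areas. If a common factor, such as the weather, is announced before the schedule is set, the theorem applies conditionally on that factor.

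The theorem also says something about hard generation limits. Take $c_n^b=0$, and let $c_n^p$ be the distance to the capacity interval, so that $G=1$. If a centralized policy never violates these limits, part (a) bounds the expected energy that the areas shed or spill.

## IV. Ramping, Storage and Commitment

When dispatch generators adapt over time, $SYSTEM$ is a multistage stochastic program, and it need not be convex. Averaging is then unavailable, but a schedule still suffices. Define
$$\gamma_l:=f_l/B_l,\qquad \kappa:=\max_l\gamma_l\big/\min_l\gamma_l,\qquad F:=\sum_l f_l,$$
and let $D_a$ be the diameter of $\partial a$.

**Theorem 2 (Dynamic decomposition).** *Suppose that every bus has price cap $G$ and every line has positive capacity. No convexity is assumed. For every policy $\pi$ and every $\varepsilon\in(0,1]$, there is an area policy $\bar\pi$ with*
$$J(\bar\pi)\le J(\pi)+G\sum_a v_a\sqrt{2Kk_a\ln\Big(1+\frac{2\kappa D_a}{\varepsilon}\Big)}+4\varepsilon GKF.$$

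The schedule is obtained by running a rounded version of $\pi$ once, on a simulated outcome. Each area then constructs, as time passes, a fictitious outcome that is consistent with this schedule and close to the real one. It follows $\pi$ on the fictitious outcome and leaves the difference to its regulation generators.

The construction combines Marton's coupling [16], in its causal form [17], with the principle that a choice of small entropy has little selection bias [18]. It uses $\pi$ only to prove that a good schedule exists. The best schedule minimizes the sum of the areas' own optimal costs, and it does at least as well.

**Corollary 1 (Planar networks).** *In Theorem 2, let the network be planar. Suppose that each bus has one innovation per period, which affects only that bus and changes its demands by at most $2\sigma$ in total absolute value. For every integer $r\ge1$, there is an area policy, with areas of diameter at most $r$, whose loss per bus and period is*
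$$O\left(G\sigma\sqrt{\frac{\ln\big(2\kappa r\,(1+F/(N\sigma))\big)}{r}}\right).$$

For fixed $\kappa$ and fixed capacity per bus, this bound is uniform in the size of the network and the length of the horizon. Memory in demand enters through $\sigma$, which measures the cumulative effect of an innovation.

## V. Limits of Distributed Frequency Regulation

Control areas are a restrictive architecture. A general distributed controller can use overlapping neighborhoods and let tie-line flows vary. We now ask whether this freedom helps. In this section, $K=1$, there is no dispatch generation, and regulation costs are convex and lower semicontinuous.

**Definition 2.** A policy is *$r$-local* if each $q_n$ depends only on the demands within distance $r$ of bus $n$. The *price of locality* $\Gamma_r$ is the infimum of the costs of $r$-local policies, minus the value of $SYSTEM$, divided by $N$.

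The policy may be designed with full knowledge of the network and the demand distribution. Thus, the slow timescale is unrestricted. The definition includes every algorithm that uses $r$ rounds of messages between neighbors once demand is realized. It also includes the policies of Theorem 1 whose areas have diameter at most $r$.

**Theorem 3 (Price of locality).** *Let $r$ and $\xi$ be positive integers. In (a) and (b), demand is of type $(\sigma,\xi)$ and uncertain buses have price cap $G$.*

*(a) Over planar networks,*
$$\sup\Gamma_r=\Theta\Big(G\sigma\min\big\{1,\sqrt{\xi/r}\big\}\Big).$$
*The lower bound holds on arbitrarily large networks, even if all buses also receive a common message of $cN/r$ bits computed from the entire demand vector. Here, $c>0$ is an absolute constant.*

*(b) Fix $\Delta\ge4$. Let $M$ exceed an absolute constant, and let $r\le\sqrt M$. Over networks with maximum degree at most $\Delta$ and at most $M$ buses,*
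$$\sup\Gamma_r=\Theta\Big(G\sigma\min\big\{1,\sqrt{\xi\ln M/r}\big\}\Big),$$
*with constants that depend only on $\Delta$.*

*(c) Over planar networks under the assumptions of Theorem 1(b), $\sup\Gamma_r=\Theta(\beta\sigma^2/r)$.*

*In each case, the upper bound is attained by an area policy.*

Theorem 3 indicates how to divide work between the timescales. On a planar network, fluctuations correlated over many fewer than $r$ buses can be left to local control. Fluctuations correlated over $r$ or more buses can cause a constant loss per bus unless they are handled globally.

The broadcast in part (a) matters because system frequency is itself a common signal. The theorem shows that a signal carrying a bounded number of bits does not change the rate. Conversely, broadcasting the $O(N/r)$ optimal boundary angles in real time removes the loss entirely.

The lower bound in part (a) also holds with positive capacities, $\kappa=O(r^2)$ and $F=O(N\sigma)$. Hence, Corollary 1 is tight on these networks up to a factor of order $\sqrt{\ln 2r}$.

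## VI. Case Study

We illustrate the results with two analytical examples. First, divide a square lattice into $s\times s$ areas, so that $k\le8N/s$. With independent demands, (2) bounds the loss per bus by $6.4\,G\sigma/\sqrt s$. In the smooth Gaussian case, the bound is $4\beta\sigma^2/s$. Both hold for every pattern of congestion.

Second, consider a *ladder*, which also underlies our lower bounds. It has an upper and a lower path of $\ell$ buses each, with corresponding buses joined by rungs. All susceptances are one. The lines along the two paths have capacity zero, so each path has a single angle. Hence, all upper buses inject the same amount $u$, which is limited by the rung capacity. The lower buses have no demand and zero cost.

Let $\ell$ be odd and let the rungs have capacity $2\sigma$. Each upper bus has cost $G|q|$, and its demand is independently $0$ with probability $3/4$ and $2\sigma$ otherwise. Cut the ladder between rungs into two or more areas. Any schedule then fixes $u$.

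- Dispatching for the mean demand gives $u=-\sigma/2$. The expected cost per upper bus is $3G\sigma/4$.
- The centralized optimum is $u=0$ unless most demands are high, in which case it is $u=-2\sigma$. By Hoeffding's inequality, this event has probability $P\le e^{-\ell/8}$. Theorem 1 schedules $u=-2\sigma P$, and the expected cost per upper bus is $G\sigma(1/2+P)$.

Thus, scheduling from the mean forecast costs about 50% more, however large the areas are.

## VII. Conclusion

This paper quantifies the cost of making frequency regulation local. A slow global schedule combined with independent control areas is nearly optimal when the areas have small boundaries. Among controllers with a given communication radius, it achieves the best worst-case rate. Together with [1], this gives a justification for both divisions used in practice.

Our analysis concerns the operating point reached in each period, and it does not address transients within a period. We also do not know whether the logarithm in Theorem 2 is necessary.

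## APPENDIX

A random variable $U$ is *$s$-subgaussian* if $\mathbb E e^{\lambda(U-\mathbb EU)}\le e^{\lambda^2s^2/2}$ for all real $\lambda$. We use the following known facts.

- **(F1)** A function of independent variables that changes by at most $\rho_j$ when variable $j$ changes is $\frac12(\sum_j\rho_j^2)^{1/2}$-subgaussian [19].
- **(F2)** The maximum of $R$ centered $s$-subgaussian variables has mean at most $s\sqrt{2\ln R}$.
- **(F3)** A sum $S$ of $h$ independent uniform signs satisfies $\sqrt{h/3}\le\mathbb E|S|\le\sqrt h$. This follows from $\mathbb ES^2=h$, $\mathbb ES^4\le3h^2$ and Hölder's inequality.
- **(F4)** Conditioning a Gaussian vector on a convex set of positive probability does not increase its covariance matrix [20]. A log-concave real variable $U$ satisfies $(\mathbb E|U|)^2\ge c_0\,\mathbb EU^2$ for an absolute constant $c_0>0$ [21].
- **(F5)** For every $r\ge1$, a planar graph on $N$ vertices can be partitioned into sets of diameter at most $r$, with $O(N/r)$ edges between different sets [22].
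- **(F6)** For every $g\ge3$, there is a connected 1000-regular graph with girth at least $g$ and at most $1000^g$ vertices [23].

A partition with a single area has no loss, so we assume that there are at least two areas.

**Lemma 1.** *Let $w$ take finitely many values, each with positive probability. Let $y(w)\in\mathbb R^k$, and let $Y$ be the convex hull of its values. Suppose that $V(\cdot,w)$ is finite and convex on $Y$, and that $V(z,w)$ is $s$-subgaussian for each fixed $z\in Y$. Then*
$$\mathbb E\,V(\mathbb Ey,w)\le\mathbb E\,V(y(w),w)+\tfrac94\,s\sqrt k.$$

*Proof.* We may assume that $Y$ is not a single point. Let $\bar y:=\mathbb Ey$ and $g(z):=\mathbb EV(z,w)$. Since $\bar y$ is in the relative interior of $Y$, the function $g$ has a subgradient $\nu$ there. Subtracting $\nu\cdot(z-\bar y)$ from $V$ changes neither the hypothesis nor either side of the conclusion. Hence, we may assume that $\bar y$ minimizes $g$ on $Y$.

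For a function $U$ on $Y$, let $\Phi(U):=\ln\int_Ye^{-U(z)}dz$, using Lebesgue measure on the affine hull of $Y$. Finite convex functions on a polytope are bounded, so all terms below are finite.

Fix $\lambda>0$. Restrict the integral to the points $z=\frac34y(w)+\frac14z'$ with $z'\in Y$. By convexity, for every $w$,
$$\Phi\big(\lambda V(\cdot,w)\big)\ge-k\ln4-\tfrac{3\lambda}4V(y(w),w)+\Phi\big(\tfrac\lambda4V(\cdot,w)\big). \tag{3}$$
Jensen's inequality, the subgaussian bound, and $g\ge g(\bar y)$ give
$$\mathbb E\,\Phi\big(\lambda V(\cdot,w)\big)\le\frac{\lambda^2s^2}2+\Phi(\lambda g)\le\frac{\lambda^2s^2}2-\tfrac{3\lambda}4g(\bar y)+\Phi\big(\tfrac\lambda4g\big).$$
By Hölder's inequality, $\Phi$ is convex, so $\mathbb E\,\Phi(\frac\lambda4V(\cdot,w))\ge\Phi(\frac\lambda4g)$. Taking expectations in (3) and cancelling $\Phi(\frac\lambda4g)$ yields
$$g(\bar y)-\mathbb EV(y(w),w)\le\frac43\Big(\frac{\lambda s^2}2+\frac{k\ln4}\lambda\Big).$$
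The infimum over $\lambda$ is $\frac43s\sqrt{2k\ln4}\le\frac94s\sqrt k$. ∎

### Proof of Theorem 1

Fix an area $a$ and a period, and omit the time index. Let $y$ be the restriction to $\partial a$ of the angles of $\pi$, so that the schedule on $\partial a$ is $\mathbb Ey$.

Let $V(z,w)$ be the value of $FR_a$ with schedule $z$ in outcome $w$. The angles allowed by its constraints form a compact set, because the network is connected and capacities are finite. Hence, the minimum is attained whenever it is finite. We select the minimizer of least norm. It suffices to bound the excess of $\mathbb EV(\mathbb Ey,w)$ over the expected regulation cost of area $a$ under $\pi$, and then sum over areas and periods.

First, we prove (a). The function $V(\cdot,w)$ is convex, since it is a partial minimum of a jointly convex function. The angles of $\pi$ are feasible for $FR_a$ with schedule $y(w)$. Hence, $V(y(w),w)$ is at most the regulation cost of area $a$ under $\pi$, and it is finite.

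The angle constraints do not involve demand, and every uncertain bus has price cap $G$. Therefore,
$$V(z,w')\le V(z,w)+G\sum_{n\in a}|d_n(w)-d_n(w')|.$$
It follows that $V(\cdot,w)$ is finite at every value of $y$, and hence on their convex hull. By (F1), $V(z,w)$ is $Gv_{a,t}$-subgaussian there. Lemma 1 gives (a).

Next, we prove (b). Let $d$ be the demand vector of area $a$. We work in its affine support, whose dimension we denote by $m$. Call a convex subset $C$ of positive probability a *cell* if $\mathbb E[y\mid d\in C]=\mathbb Ey$. Write $\Sigma_C$ for the covariance of $d$ given $d\in C$.

*Step 1: Bounding the loss using a partition into cells.* For $d\in C$, consider the angles $\mathbb E[\theta\mid C]$. They agree with the schedule, and they satisfy the line limits by convexity. They require the regulation outputs
$$\mathbb E[q_n\mid C]+d_n-\mathbb E[d_n\mid C].$$
At a bus with deterministic demand, Jensen's inequality bounds the cost by $\mathbb E[c_n^p(q_n)\mid C]$. At an uncertain bus, smoothness adds at most $\frac\beta2\operatorname{Var}(d_n\mid C)$ in conditional expectation, since the linear term has mean zero.

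The whole space is a cell, so $FR_a$ has finite value in every outcome. Moreover, for every finite partition into cells, the loss is at most
$$\frac\beta2\sum_C\mathbb P(C)\operatorname{tr}\Sigma_C. \tag{4}$$
If $m\le k_a$, the trivial partition bounds (4) by $\beta\sigma^2k_a/2$. Suppose that $m>k_a$.

*Step 2: Splitting a cell.* Let $\mu_C:=\mathbb E[d\mid C]$. Let $\lambda_C$ be the $(k_a+1)$-th largest eigenvalue of $\Sigma_C$, and let $E_C$ be the span of its top $k_a+1$ eigenvectors. For unit vectors $e\in E_C$, define
$$\Psi(e):=\mathbb E\big[(y-\mathbb Ey)\,\mathbf 1\{e\cdot(d-\mu_C)\ge0\}\mid C\big]\in\mathbb R^{k_a}.$$
This map is continuous, since $y$ is bounded and hyperplanes have probability zero. It is odd, since $C$ is a cell. By the Borsuk–Ulam theorem, $\Psi(e)=0$ for some $e$. The corresponding hyperplane through $\mu_C$ splits $C$ into two cells.

Let $U:=e\cdot(d-\mu_C)$. Given $C$, this variable is centered and log-concave, with variance at least $\lambda_C$. By the law of total variance and (F4), the split reduces the average trace within $C$ by at least
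$$\mathbb E\Big[\big(\mathbb E[U\mid\operatorname{sign}U,C]\big)^2\,\Big|\,C\Big]\ge\big(\mathbb E[\,|U|\mid C]\big)^2\ge c_0\lambda_C.$$

*Step 3: Iterating.* Start from the whole space and split every cell in each round. The total reduction in trace is finite, so $\sum_C\mathbb P(C)\lambda_C$ tends to zero. By (F4), $\operatorname{tr}\Sigma_C\le k_a\sigma^2+m\lambda_C$. Hence, the infimum of (4) over the rounds is at most $\beta\sigma^2k_a/2$. ∎

### Proof of Theorem 2

*Step 1: Rounding the angles.* Let $\eta:=\varepsilon\min_l\gamma_l$. Replace every angle $\theta_{n,t}$ of $\pi$ by
$$\eta\,\lfloor(1-\varepsilon)\theta_{n,t}/\eta\rfloor.$$
Keep $x$, and adjust $q$ to satisfy (1). The new angle difference across line $l$ is at most $(1-\varepsilon)\gamma_l+\eta\le\gamma_l$ in absolute value, so this is a policy.

The flow on line $l$ changes by at most $\varepsilon f_l+B_l\eta\le2\varepsilon f_l$. Thus, the injections change by at most $4\varepsilon F$ in total in each period, and the cost increases by at most $4\varepsilon GKF$. From now on, $(x,q,\theta)$ denotes the rounded policy.

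For each area, fix a bus $n_a\in\partial a$ and define
$$z_a(w):=\big(\theta_{n,t}(w)-\theta_{n_a,t}(w)\big)_{n\in\partial a,\ t\le K}.$$
Each coordinate is a multiple of $\eta$ with absolute value at most $D_a\max_l\gamma_l$. Hence, the entropy of $z_a$ is at most
$$H_a:=Kk_a\ln(1+2\kappa D_a/\varepsilon).$$

*Step 2: Constructing the fictitious outcomes.* Draw an independent copy $w^\circ$ of $w$ in advance. Use the angles $\theta(w^\circ)$ as the schedule.

Fix an area $a$. Let $P_j$ be the law of $w_j$, and let $Q_j(\cdot\mid w_{<j},z)$ be its conditional law given the earlier innovations and $z_a(w)=z$. When innovation $j$ is revealed, the area draws $\tilde w_j$ from
$$Q_j\big(\cdot\mid\tilde w_{<j},z_a(w^\circ)\big).$$
If $w_j$ affects the area's demands, the draw is maximally coupled with $w_j$. Otherwise, it is made without observing $w_j$.

The coupling is possible because $w_j$ has law $P_j$ and is independent of everything used earlier. By induction on $j$, the pair $(z_a(w^\circ),\tilde w)$ has the same law as $(z_a(w),w)$. In particular, $\tilde w$ has the law of $w$, and $z_a(\tilde w)=z_a(w^\circ)$ always holds.

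*Step 3: Defining the policy.* In period $t$, area $a$ uses the dispatch outputs $x_{n,t}(\tilde w)$, the angles
$$\theta_{n,t}(\tilde w)-\theta_{n_a,t}(\tilde w)+\theta_{n_a,t}(w^\circ),\qquad n\in a\cup\partial a,$$
and the regulation outputs
$$q_{n,t}(\tilde w)+d_{n,t}(w)-d_{n,t}(\tilde w).$$
These decisions use only innovations revealed by period $t$. The trajectories $x_n(\tilde w)$ belong to $X_n$.

The angles agree with the schedule on $\partial a$, so the choices of different areas are consistent. On every line touching $a$, the angle difference equals that of the rounded policy in outcome $\tilde w$. Therefore, (1) holds.

*Step 4: Bounding the cost.* Let $\rho_j$ denote $\rho_j(a\times\{1,\dots,K\})$. Since $\tilde w$ has the law of $w$, the expected cost of area $a$ exceeds its cost under the rounded policy by at most
$$G\,\mathbb E\sum_{n\in a}\sum_t|d_{n,t}(w)-d_{n,t}(\tilde w)|\le G\sum_j\rho_j\,\mathbb P(w_j\ne\tilde w_j).$$
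For $\rho_j>0$, maximal coupling, Pinsker's inequality and Jensen's inequality give
$$\mathbb P(w_j\ne\tilde w_j)\le\sqrt{I_j/2},\qquad I_j:=\mathbb E\,\mathrm{KL}(Q_j\,\|\,P_j).$$
The innovations are independent, so the chain rule shows that $\sum_jI_j$ is the mutual information between $w$ and $z_a(w)$. This is at most $H_a$. By the Cauchy–Schwarz inequality, the excess cost is at most
$$G\cdot2v_a\sqrt{H_a/2}=Gv_a\sqrt{2H_a}.$$

Sum over the areas. Finally, $w^\circ$ and the random choices used in the couplings can all be drawn in advance, independently of $w$. Some realization has cost no greater than the average. Fixing it gives an area policy. ∎

### Proof of Corollary 1

Use the partition from (F5). Then $k=O(N/r)$, $D_a\le r+2$, and $v_a\le\sigma\sqrt{KN_a}$. Apply Theorem 2 with $\varepsilon=\min\{1,\sigma N/(F\sqrt r)\}$, and use $\sum_a\sqrt{N_ak_a}\le\sqrt{Nk}$. ∎

### Proof of Theorem 3

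*Step 1: Upper bounds.* First, make each bus its own area and schedule the expected angles. Bus $n$ then produces $\mathbb Eq_n+d_n-\mathbb Ed_n$. By Jensen's inequality and the price cap, the loss is at most $G\sigma$ per bus.

For planar networks, (F5) gives areas of diameter at most $r$ with $k=O(N/r)$. The upper bounds in (a) and (c) follow from (2) and Theorem 1(b).

For (b), we use ball growing [24]. We may assume that $r\ge8\ln M$, since otherwise the bound $G\sigma$ suffices. Let $R:=\lfloor r/2\rfloor$ and $\delta:=2\ln M/R$, so that $\delta\le1$ and $(1+\delta)^R>M$.

Grow a ball in the remaining graph until one more step would increase its size by a factor of at most $1+\delta$. This happens before radius $R$. Remove the ball as an area, and repeat. Each area $a$ has at most $\Delta\delta N_a$ lines to later areas. Hence, $k=O(\Delta N\ln M/r)$, and (2) gives the bound.

*Step 2: The lower bound in (a).* Set
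$$b:=\min\{\xi,r\},\qquad p:=\lceil(r+1)/b\rceil,\qquad h:=48p,\qquad\ell:=bh.$$
Take $m$ ladders of length $\ell$, as in Section VI, with rung capacity $\sigma$. Join their lower paths end to end by lines of capacity zero. The network is planar and has $N=2m\ell$ buses.

Each upper bus has cost $G|q|$. Divide each upper path into $h$ groups of $b$ consecutive buses. All demands in a group equal $\sigma$ times the same uniform sign, independently across groups. Let $S_i$ be the sum of the signs in ladder $i$.

The feasible decisions are the common injections $u_i\in[-\sigma,\sigma]$. Their total cost is
$$G\Big(\sigma m\ell+b\sum_iu_iS_i\Big). \tag{5}$$
By (F3), a centralized policy achieves $\mathbb E\sum_iu_iS_i\le-4\sigma m\sqrt p$.

Now consider an $r$-local policy with a message that takes at most $2^{m/70}$ values. We have $u_i=q_n-d_n$ at the first upper bus $n$ of ladder $i$. For a fixed message $\mu$, this is a function of the earlier ladders and the first $p$ groups of ladder $i$. Call this function $u_i^\mu$, extended to all outcomes with values in $[-\sigma,\sigma]$.

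Write $S_i=S_i'+S_i''$, where $S_i'$ comes from the first $p$ groups. Then
$$-\sum_iu_iS_i\le\sigma\sum_i|S_i'|+\max_\mu\sum_i(-u_i^\mu S_i'').$$
The first term has mean at most $\sigma m\sqrt p$. For fixed $\mu$, the variable $S_i''$ is independent of $u_i^\mu$ and of all earlier summands. Conditioning successively shows that the last sum is centered and $\sigma\sqrt{mh}$-subgaussian. By (F2), the maximum has mean at most
$$\sigma\sqrt{2mh\,(m/70)\ln2}\le\sigma m\sqrt p.$$

By (5), the loss is at least $2G\sigma bm\sqrt p$, which is $G\sigma/(48\sqrt p)$ per bus. Since $p\le3r/b$ and $m\ge N/(288r)$, this proves (a).

To obtain positive capacities, replace each zero capacity by $f_0>0$. The centralized decisions above remain feasible. For any policy, the upper injections in a ladder are within $O(\ell f_0)$ of the first one, and that one is at most $\sigma+f_0$ in absolute value. Clip the first injection to $[-\sigma,\sigma]$ and call it $u_i$. Then (5) holds up to $O(G\ell f_0)$ per bus. Taking $f_0$ to be a small constant multiple of $\sigma/\ell^2$ preserves the bound up to a constant factor.

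*Step 3: The lower bound in (c).* Take one ladder with $\ell=2(r+1)$ and rung capacity $f$. The upper buses have cost $\beta q^2/2$ and independent centered Gaussian demands of variance $\sigma^2$. With $S:=\sum_nd_n$, the total cost is
$$\frac\beta2\Big(\sum_nd_n^2+2uS+\ell u^2\Big).$$
As $f\to\infty$, the centralized optimum of $\mathbb E(2uS+\ell u^2)$ tends to $-\sigma^2$.

For an $r$-local policy, $u$ depends only on the first half of the demands. If $S'$ is their sum, then
$$\mathbb E(2uS+\ell u^2)=\mathbb E(2uS'+\ell u^2)\ge-\mathbb E(S')^2/\ell=-\sigma^2/2.$$
Hence, $\sup\Gamma_r\ge\beta\sigma^2/(16(r+1))$.

*Step 4: The network for (b).* Set
$$g:=\Big\lfloor\frac{\ln M}{4\ln1000}\Big\rfloor,\quad\ell_0:=\lceil4r/g\rceil,\quad b:=\min\{\xi,\ell_0\},\quad h:=\lceil\ell_0/b\rceil,\quad\ell:=bh.$$
For large $M$, we have $g\ge12$ and $4r/g\le\ell\le2r$. Also, $h=\lceil4r/(g\xi)\rceil$. Let $X$ be the graph in (F6), with $\nu\le M^{1/4}$ vertices and $m=500\nu$ edges. Call a function on the edges of a graph *balanced* if its values sum to zero at every vertex.

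Form a graph $X'$ of maximum degree three as follows. Replace each vertex of $X$ by a path of 1999 vertices, and attach its 1000 edges to distinct odd-numbered vertices. Taking the alternating sum of the vertex equations along each path shows that a balanced function on $X'$ restricts to a balanced function on $X$. Conversely, solving these equations in order extends any balanced function on $X$ bounded by $\sigma$ to one on $X'$ bounded by $1000\sigma$.

Subdivide every edge of $X'$ by a *chain* of $\ell+2$ new vertices. Take an upper and a lower copy of the result, and join corresponding vertices by rungs. This network has maximum degree four. It has at most $38m\ell$ buses, which is at most $M$ for large $M$.

All susceptances are one. Give capacity $1000\sigma$ to the rungs at chain vertices and to the upper lines that join a chain to a vertex of $X'$. Give all other lines capacity zero. Then the lower copy and the upper vertices of $X'$ share one angle, which we take to be zero. The upper chain on edge $e$ has a single angle $u_e$.

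The buses are of three kinds.

- The upper vertices of $X'$ have no demand and no generation. This forces $u$ to be balanced.
- On each edge $e$ of $X$, the $\ell$ inner buses of the upper chain are *loaded*. Each injects $u_e$ and has cost $G|q|$. Their demands form $h$ groups of $b$ buses, as in Step 2, and $S_e$ is the sum of the $h$ signs.
- All other buses have no demand and zero cost.

*Step 5: Local policies do not respond to demand.* Consider an $r$-local policy, and flip the sign of one group on an edge $e_0$. The resulting change in $u$ is balanced on $X$. If it is nonzero, its support has no vertex of degree one, so it contains a cycle.

On each edge of this cycle, $q_n-d_n$ changes at the loaded buses. These buses must therefore lie within distance $r$ of the flipped group. A path of length $r$ crosses at most $r/\ell$ complete chains. Hence, the cycle lies in the ball of $X$ of radius $r/\ell+2$ around an endpoint of $e_0$.

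A ball of radius $R$ that contains a cycle also contains one of length at most $2R+1$. Here, that length is at most $2r/\ell+5\le g/2+5<g$, a contradiction. Thus, $u$ is the same on $X$ in all outcomes. Since $\mathbb E|d_n+u_e|\ge\sigma$ for constant $u_e$, every $r$-local policy costs at least $G\sigma m\ell$.

*Step 6: The centralized policy does respond.* It may use any balanced $u$ on $X$ that is bounded by $\sigma$. As in (5), its cost is then $G\sigma(m\ell-b\,\mathbb EW)$, where
$$W:=\max_{\substack{u\text{ balanced}\\ |u_e|\le1}}\sum_eu_eS_e=\min_{\phi\in\mathbb R^\nu}\sum_{e=\{i,j\}}|S_e-\phi_i-\phi_j|.$$
The second equality is linear programming duality.

The $m$ hyperplanes $\phi_i+\phi_j=0$ divide $\mathbb R^\nu$ into at most $\sum_{i\le\nu}\binom mi\le(500\mathrm e)^\nu$ open regions. On a region where the sums $\phi_i+\phi_j$ have signs $\tau_e$, the last objective is at least
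$$W_\tau:=\sum_e\max\{0,-\tau_eS_e\}.$$
The regions are dense, so $W\ge\min_\tau W_\tau$. By (F3), $\mathbb EW_\tau\ge m\sqrt{h/12}$. By (F1), $W_\tau$ is $\sqrt{mh}$-subgaussian. Hence, (F2) gives
$$\mathbb EW\ge m\sqrt h\left(\frac1{\sqrt{12}}-\sqrt{\frac{2\ln(500\mathrm e)}{500}}\right)\ge\frac{m\sqrt h}{10}.$$
Combining this with Step 5 and dividing by the number of buses,
$$\Gamma_r\ge\frac{G\sigma}{380\sqrt h}.$$
Since $h=O\big(\max\{1,r/(\xi\ln M)\}\big)$, this proves (b). ∎
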